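# Global weak solutions of the planar heat-conducting non-resistive MHD system without domination and without cold pressure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Sun constructed global weak solutions of the two-dimensional full compressible non-resistive MHD system with vertical magnetic field. They assumed that the initial field is comparable to the initial density and that the pressure contains a term $\rho^\gamma$, $\gamma>1$. We prove existence for all data of finite energy and entropy, so the initial field is an arbitrary $L^2$ function. We also remove the term $\rho^\gamma$, under a condition on the viscosities that is automatic for planar motions of a three-dimensional fluid. This covers the radiative ideal gas $p=\rho\theta+\frac a3\theta^4$, whose initial density need only lie in $L\log L$.

## 1. The problem and the result

Let $\Omega\subset\mathbb R^2$ be a bounded $C^{2,\alpha}$ domain, let $T>0$ be arbitrary, and put $Q=(0,T)\times\Omega$. A planar flow with density $\rho$, velocity $u$, temperature $\theta$ and magnetic field $(0,0,b)$ obeys

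$$
\begin{gathered}
\partial_t\rho+\operatorname{div}(\rho u)=0,\qquad \partial_tb+\operatorname{div}(bu)=0,\\
\partial_t(\rho u)+\operatorname{div}(\rho u\otimes u)+\nabla P=\operatorname{div}\mathbb S,\\
\partial_tS+\operatorname{div}(Su)-\operatorname{div}(\kappa(\theta)\nabla\log\theta)\ge\sigma,\qquad \frac d{dt}\int_\Omega E=0,
\end{gathered}
$$

with $u=0$ and $\partial_n\theta=0$ on $\partial\Omega$. Here

$$
\begin{aligned}
P&=\rho\theta+p_c(\rho)+\tfrac a3\theta^4+\tfrac12b^2,\\
E&=\tfrac12\rho|u|^2+c_V\rho\theta+e_c(\rho)+a\theta^4+\tfrac12b^2,\qquad e_c(\rho)=\rho\int_0^\rho \frac{p_c(z)}{z^2}\,dz,\\
S&=c_V\rho\log\theta-\rho\log\rho+\tfrac{4a}3\theta^3,\\
\mathbb S&=\mu(\theta)\mathbb Du+\eta(\theta)\operatorname{div}u\,\mathbb I,\qquad \mathbb Du=\nabla u+\nabla u^T-\operatorname{div}u\,\mathbb I,\\
\sigma&=\frac{\mu}{2\theta}|\mathbb Du|^2+\frac\eta\theta|\operatorname{div}u|^2+\kappa|\nabla\log\theta|^2 .
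\end{aligned}
$$

We make three assumptions.

**(A1)** $a,c_V>0$. The cold pressure $p_c\in C([0,\infty))\cap C^2((0,\infty))$ is convex and nonnegative, $p_c(0)=0$, $e_c$ is finite, and $p_c\le C(1+e_c)$.

**(A2)** $\mu,\eta,\kappa\in C^2([0,\infty))$ and, for some $c,C>0$,
$$c\theta\le\mu\le C(1+\theta),\quad |\mu'|\le C,\quad 0\le\eta\le C(1+\theta),\quad c(1+\theta^3)\le\kappa\le C(1+\theta^3).$$

**(A3)** Either $p_c\not\equiv0$, or $\mu(\theta)\le C(\theta+\eta(\theta))$.

Examples for (A1) are $p_c=\rho^\gamma$ with $\gamma>1$, $p_c=\rho\log^\beta(1+\rho)$ with $\beta>0$, and $p_c=0$. Restricting a three-dimensional Newtonian stress to planar motions gives $\eta\ge\mu/3$, even if the three-dimensional bulk viscosity is zero. In that case (A3) is automatic.

By *data* we mean measurable functions $(\rho_0,b_0,u_0,\theta_0)$ with
$$\rho_0\ge0,\quad \theta_0>0,\quad \int_\Omega\rho_0>0,\quad E_0,S_0\in L^1(\Omega).\tag{1.1}$$

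Write $D_t=\partial_t+u\cdot\nabla$ and $z_\pm=\max(\pm z,0)$. We use the notion of solution of [1].

**Definition.** A *weak solution* is a quadruple $(\rho,b,u,\theta)$ with $\rho\ge0$ and $\theta>0$ a.e.,
$$E,S\in L^\infty_tL^1_x,\quad u\in L^2_tH^1_0,\quad \log\theta,\ \theta^{3/2}\in L^2_tH^1,\quad Su,\ \sigma\in L^1(Q),$$
such that the following hold for all $\varphi\in C_c^\infty([0,T)\times\overline\Omega)$ and $\phi\in C_c^\infty([0,T)\times\Omega)^2$:

$$\int_Q fD_t\varphi+\int_\Omega f_0\varphi(0)=0\qquad\text{for } f=\rho,\ b;\tag{W1}$$

$$\mathcal M(\phi):=\int_Q\big(\rho u\cdot D_t\phi+P\operatorname{div}\phi-\mathbb S:\nabla\phi\big)+\int_\Omega\rho_0u_0\cdot\phi(0)=0;\tag{W2}$$

$$\int_Q\big(SD_t\varphi-\kappa\nabla\log\theta\cdot\nabla\varphi+\sigma\varphi\big)+\int_\Omega S_0\varphi(0)\le0\qquad\text{if }\varphi\ge0;\tag{W3}$$

$$\int_\Omega E(t)=\int_\Omega E_0\qquad\text{for a.e. }t.\tag{W4}$$

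**Theorem.** *Assume* (A1)–(A3). *For all data satisfying* (1.1) *there is a weak solution. The functions $\rho,b_+,b_-$ are renormalized solutions of the continuity equation, and*
$$\int_QP\,(1+\rho+|b|)^{\omega}<\infty,\qquad \omega=1/7800 .$$

### Previous results

- Li and Sun [1] treat $p_c=\rho^\gamma$ with $\gamma>1$, $\mu=\mu_0+\mu_1\theta$, $\eta=0$ and $\kappa=\kappa_0+\kappa_2\theta^2+\kappa_3\theta^3$. Their $\rho_0,b_0,\theta_0$ are bounded above and away from zero. They remark that finite-energy data with the domination condition $\underline C\rho_0\le b_0\le\overline C\rho_0$ can also be handled. To my knowledge this is the best existing result on large-data weak solutions of this system.
- In the barotropic case, Wen [4] removed domination for $b\ge0$, building on [2, 3]. His theorem is stated for $\gamma\ge9/5$, and its proof needs both densities in $L^2(Q)$.
- For $b=0$, that is, the planar Navier–Stokes–Fourier system, Pokorný and Skříšovský [5] reached $p\sim\rho\theta+\rho\log^\beta(1+\rho)+\theta^4$ for $\beta$ above a threshold of about $2.34$.
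- For one barotropic fluid with constant viscosities, the planar isothermal case is due to Plotnikov and Weigant [6] and, for renormalized solutions with general data, to Yu [7]. Recent three-dimensional advances are [8, 9].

### What is new

1. **No domination.** For every $\gamma>1$, and with the coefficients of [1], the field $b_0$ is any $L^2$ function. It may change sign, vanish inside the fluid, or be nonzero in vacuum.
2. **No cold pressure.** The choice $p_c=0$ is allowed. This appears to be new even for $b=0$, where it removes the logarithmic term of [5]. Every exponent $\beta>0$ is also covered.

The theorem does not cover $a=0$, magnetic fields in the plane of motion, or the combination $p_c=0$, $\eta=0$, $\mu(0)>0$.

### Method

We work in the Lions–Feireisl framework [10, 11, 12] and use the variable reduction of [2, 3, 4]. There are three further ingredients.

- Nonnegative $L\log L$ solutions of the planar continuity equation are renormalized (Lemma 1).
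- An approximation without density diffusion conserves energy exactly (Section 4). Constraining $\operatorname{div}u$ through the stress is an idea from [13].
- An interaction estimate, in the spirit of [6] and of interaction Morawetz inequalities [14], prevents concentration. It degenerates where the gas is cold. We compensate with the bound on $\nabla\log\theta$ and with a weight in the pressure test function (Section 5).

## 2. Two tools

Densities and velocities are extended by zero outside $\Omega$, and convolutions are in $x$. Fix a radial mollifier $j\ge0$ supported in the unit disc with $|\nabla j|^2\le Cj$, and put $j_r=r^{-2}j(\cdot/r)$. We write $v_B$ for the mean of $v$ on $B$, and $\Lambda(f)=1+f\log(1+f)$.

Trudinger's inequality states that $\int_B\exp\big(c|v-v_B|^2/\|\nabla v\|_{L^2(B)}^2\big)\le C|B|$. Combined with $st\le e^s+t\log(1+t)$, it gives
$$\int_Bf|v-v_B|^2\le C\int_B\Lambda(f)\int_B|\nabla v|^2\qquad(f\ge0).\tag{2.1}$$
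This holds for $B=\Omega$, and for all discs with one constant. We also use
$$U_r(x):=r^{-2}\Big(\int_{B_r(x)}|\nabla u|^2+|u(x)-u_{B_r(x)}|^2\Big),\qquad \|U_r\|_{L^1(\mathbb R^2)}\le C\|\nabla u\|_2^2.\tag{2.2}$$

Let $u\in L^2_tH_0^1$, and let $Z$ be a vector of solutions of (W1). The renormalized equation is
$$\partial_t\beta(Z)+\operatorname{div}(\beta(Z)u)=\big(\beta(Z)-Z\cdot\nabla\beta(Z)\big)\operatorname{div}u,\tag{2.3}$$
with initial value $\beta(Z_0)$ and test functions as in (W1). For bounded $Z$ it holds for every $\beta\in C^1$, by DiPerna–Lions [15]. In particular, the positive and negative parts of a bounded solution are solutions.

Put $T_k(z)=\min(z,k)$. Let $L_k(z)=z\log z$ for $z\le k$, and $L_k(z)=z\log k+z-k$ for $z\ge k$. Then $L_k$ is convex and $zL_k'-L_k=T_k$.

**Lemma 1.** *Let $u\in L^2_tH^1_0$. Call $f\ge0$ a density if it satisfies* (W1) *with $0\le f_0\in L^1$, and $\Lambda(f)\in L^1(Q)$.*

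*(a) Equation* (2.3) *holds for every vector $Z$ of densities and every $\beta\in C^1$ with compactly supported gradient.*

*(b) If $R$ is a density, then for a.e. $\tau$,*
$$\int_\Omega L_k(R(\tau))+\int_0^\tau\!\!\int_\Omega T_k(R)\operatorname{div}u=\int_\Omega L_k(R_0).$$

*(c) If $z\le R$ are densities and $z\in L^2(Q)$, then $\int_\Omega (z^2/R)(\tau)=\int_\Omega z_0^2/R_0$ for a.e. $\tau$, where $0/0=0$.*

*Proof.* (a) For a density $f$, the function $f_r=j_r*f$ satisfies $\partial_tf_r+\operatorname{div}(f_ru)=c_r$, where
$$c_r(x)=f_r\operatorname{div}u+\int f(y)\,(u(x)-u(y))\cdot\nabla j_r(x-y)\,dy .$$
By Cauchy–Schwarz and (2.1), the integral is bounded by
$$Cf_r^{1/2}\Big(r^{-4}\int_{B_r(x)}f(y)|u(x)-u(y)|^2dy\Big)^{1/2}\le Cf_r^{1/2}\Big(r^{-2}\int_{B_r(x)}\Lambda(f)\Big)^{1/2}U_r^{1/2}.$$
Hence, for $r\le1$ and a.e. $t$,
$$\|(1+f_r)^{-1/2}c_r\|_{1}\le C\|\Lambda(f)\|_{L^1(\Omega)}^{1/2}\|\nabla u\|_2 .$$
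At a fixed time, $c_r$ is linear in $u$, and it tends to zero in $L^1$ when $u$ is smooth. By density and dominated convergence in time, $(1+f_r)^{-1/2}c_r\to0$ in $L^1_{t,x}$. Apply the chain rule to $\beta(j_r*Z)$ and let $r\to0$. The commutator terms vanish because $j_r*Z$ is bounded wherever $\nabla\beta(j_r*Z)\ne0$.

(b) Apply (a) to $L_k(z+\varepsilon)-(1+\log k)z$, use conservation of $\int R$, and let $\varepsilon\to0$.

(c) Apply (a) to $\beta_k(R,z)=\frac{z^2}{R+1/k}\,\psi\big(\frac{R+z}k\big)$, where $\psi$ is a cutoff equal to one near zero. For $0\le z\le R$, the coefficient of $\operatorname{div}u$ in (2.3) is bounded by $Cz$ and tends to zero pointwise. Since $z\operatorname{div}u\in L^1(Q)$, we can let $k\to\infty$. ∎

Call a sequence $(f_n)$ *slow* if it is equi-integrable on $Q$ and $\big(\int_\Omega f_n\varphi\,dx\big)$ is precompact in $L^1(0,T)$ for each $\varphi\in C_c^\infty(\Omega)$. A bound in $BV(0,T)$ suffices for the second condition.

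**Lemma 2.** *Let $(f_n)$ be slow and $f_n\rightharpoonup f$ in $L^1(Q)$.*

*(a) $K*(\psi f_n)\to K*(\psi f)$ in $L^1(Q)$ for all $K\in L^1_{\rm loc}(\mathbb R^2)$ and $\psi\in L^\infty(Q)$.*

*(b) If $h_n\rightharpoonup h$ and $(h_n)$ is bounded in $L^\infty(Q)\cap L^2_tH^1$, then $f_nh_n\rightharpoonup fh$ in $L^1(Q)$.*

*Proof.* Any $\varphi\in L^\infty(Q)$ is a bounded a.e. limit of finite sums of products of test functions in $t$ and in $x$. Equi-integrability therefore gives $\int_\Omega (f_n-f)\varphi\,dx\to0$ in $L^1(0,T)$. Dominated convergence gives (a) for bounded $K$, and Young's inequality gives the general case.

For (b), take $\psi\in C_c^\infty(Q)$ and write
$$\int\psi f_nh_n=\int h_n\;j_r*(\psi f_n)+\int\psi f_n\,(h_n-j_r*h_n).$$
The first term converges by (a). On $\operatorname{supp}\psi$, the difference $h_n-j_r*h_n$ is bounded and is $O(r)$ in $L^2$. So the second term tends to zero with $r$, uniformly in $n$. ∎

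We use Young measures in the standard form. A sequence bounded in $L^1(Q)$ has a subsequence generating probability measures indexed by $(t,x)$. We denote the corresponding random variables by hats, and expectation and covariance by $\mathbb E$ and $\operatorname{Cov}$. Equi-integrable Carathéodory functions of the sequence converge weakly to their expectations. Convergence in measure holds exactly when the Young measures are Dirac masses. An overbar denotes a weak $L^1$ limit. We pass to subsequences without comment.

## 3. Basic bounds and compactness of the temperature

Call a quadruple *admissible* if it meets all requirements of the definition except (W2), and in addition $\rho,b\in L^\infty(Q)$ and $u\in L^4_tW^{1,4}_0$. Unless stated otherwise, constants depend only on $\Omega$, $T$, the constitutive functions, and upper bounds for $\int E_0$, $\int|S_0|$ and $1/\int\rho_0$.

We have $P\le C(1+E)$ and
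$$c_V\rho(\log\theta)_-+\rho(\log\rho)_+\le -S+C(1+E).$$
Hence (W4), and (W3) with $\varphi=\varphi(t)$, give for every admissible quadruple
$$\operatorname*{ess\,sup}_t\int_\Omega\big(E+P+\Lambda(\rho)+\rho|\log\theta|\big)+\int_Q\sigma\le C.\tag{3.1}$$

For $u\in H_0^1$ we have $\int|\mathbb Du|^2=2\int|\nabla u|^2$. By (2.1) and conservation of mass, $|v_\Omega|\le C(\int\rho|v|+\|\nabla v\|_2)$ for $v\in H^1$. Therefore
$$X(t):=1+\|u\|_{H^1}+\|\log\theta\|_{H^1}+\|\theta^{3/2}\|_{H^1}$$
satisfies
$$\int_0^TX^2\le C,\qquad \|\theta\|_{H^1}\le CX,\qquad \int_\Omega\rho\log^2\theta\le CX^2.\tag{3.2}$$
The last bound follows again from (2.1). Finally, the inequality $\int v^{14/3}\le C\|v\|_{H^1}^2\int v^{8/3}$ with $v=\theta^{3/2}$, followed by Hölder's inequality, gives
$$\|\theta\|_{L^7(Q)}+\|\mathbb S\|_{L^{4/3}(Q)}+\|\kappa\nabla\log\theta\|_{L^{7/5}(Q)}\le C.\tag{3.3}$$

We say that a sequence of data *converges* to given data if $\rho_0$, $b_0$, $\rho_0u_0$, $E_0$ and $S_0$ converge in $L^1(\Omega)$.

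**Lemma 3.** *Consider admissible quadruples with convergent data. Assume that $\rho_n|u_n|^2$ is equi-integrable, $\rho_n\log^2\rho_n$ is bounded in $L^1(Q)$, and $\rho_nu_n$ is slow.*

*(a) Along a subsequence, $\rho_n\rightharpoonup\rho$, $(b_n)_\pm\rightharpoonup z^\pm$, $u_n\rightharpoonup u$, $\theta_n\to\theta>0$ a.e., and $\sqrt{\rho_n}(u_n-u)\to0$ in measure. The functions $\rho,z^\pm$ satisfy* (W1) *with data $\rho_0,(b_0)_\pm$.*

*(b) Suppose also that $\rho_n\to\rho$ and $b_n\to b$ a.e., and that $E_n$ is equi-integrable. Then the limit meets all requirements of the definition except possibly* (W2), *and $\mathcal M_n(\phi)\to\mathcal M(\phi)$ for each test function $\phi$.*

*Proof.* (a) Take the Young measure of $(\rho_n,b_n,u_n,\log\theta_n)$. For $\beta\in C_c^1$, the sequence $\beta(\rho_n,b_n)$ is slow by (2.3). Apply Lemma 2(b) with $h_n=h(u_n,\log\theta_n)$, $h\in C_c^1$. It shows that $(\hat\rho,\hat b)$ is independent of $(\hat u,\hat\theta)$ at a.e. point. The products $\rho_nu_n$ and $(b_n)_\pm u_n$ are equi-integrable, so their weak limits are $\rho u$ and $z^\pm u$. This gives (W1).

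The functions $\sqrt{\rho_n}\log\rho_n$ and $\sqrt{\rho_n}\log\theta_n$ are bounded in $L^2(Q)$. Thus each term of $S_n$ is equi-integrable, and $S_nu_n$ is bounded in $L^1$. For $\varphi\ge0$, the function $t\mapsto\int S_n\varphi$ is uniformly bounded. By (W3), its derivative is bounded below by a sequence bounded in $L^1(0,T)$. It is therefore bounded in $BV$, so $S_n$ is slow.

Apply Lemma 2(b) to $S_n$ and to $\rho_nu_n$, and use independence:
$$\operatorname{Cov}\big(c_V\rho\log\hat\theta+\tfrac{4a}3\hat\theta^3,\ \arctan\hat\theta\big)=0,\qquad \rho\operatorname{Cov}(\hat u_i,\arctan\hat u_i)=0 .$$
Two strictly increasing functions of a random variable have zero covariance only if that variable is constant. Hence $\hat\theta$ is deterministic, and $\hat\rho|\hat u-u|^2=0$ almost surely.

(b) By Vitali's theorem, $\sqrt{\rho_n}u_n$ and $\theta_n^3$ converge strongly in $L^2(Q)$, and $E_n,P_n,S_n$ converge strongly in $L^1(Q)$. The sequence $\sqrt{\rho_n}(c_V\log\theta_n-\log\rho_n)$ converges a.e. and weakly in $L^2$. Hence $S_nu_n\rightharpoonup Su$. The a.e. convergence of $\theta_n$, the weak convergence of the gradients and (3.3) identify the limits of $\mathbb S_n$ and $\kappa(\theta_n)\nabla\log\theta_n$. Finally, $\int\sigma\varphi\le\liminf\int\sigma_n\varphi$ for $\varphi\ge0$, by Egorov's theorem and weak lower semicontinuity. ∎

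## 4. Approximate solutions

Call data *smooth* if $u_0\in C_c^\infty(\Omega)^2$ and $\rho_0,b_0,\theta_0$ are smooth and constant near $\partial\Omega$, with $\rho_0,\theta_0>0$.

**Proposition 4.** *For smooth data and all sufficiently small $\delta\in(0,1)$, there is an admissible quadruple such that, for all test functions $\phi$,*
$$\mathcal M(\phi)\le C\delta^{1/4}\big(\|\nabla\phi\|_{L^4(Q)}+\|(\operatorname{div}\phi)_-\|_{L^\infty(Q)}\big).\tag{4.1}$$

*Proof.* Take $\delta$ so small that $\operatorname{div}u_0\ge-1/\delta$.

**Step 1: the Galerkin system.** Let $W_m\subset C_c^\infty(\Omega)^2$ be increasing finite-dimensional spaces containing $u_0$, whose union is dense in $C_c^\infty(\Omega)^2$ for the $C^1$ norm. For $\lambda>0$ put
$$
\begin{gathered}
\mathbb A=\delta(1+|\nabla u|^2)\nabla u,\qquad \mathbb T=\mathbb S+\mathbb A-P\,\mathbb I,\qquad \zeta=(\operatorname{div}u+1/\delta)_-,\\
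H(t)=\frac1{|\Omega|}\int_\Omega\big(\mathbb A:\nabla u-\lambda\zeta\operatorname{div}u\big)=\frac1{|\Omega|}\int_\Omega\big(\mathbb A:\nabla u+\lambda\zeta/\delta+\lambda\zeta^2\big)\ge0 .
\end{gathered}
$$
We seek $u(t)\in W_m$, together with $\rho,b$ solving their continuity equations exactly, such that
$$\frac d{dt}\int\rho u\cdot v=\int(\rho u\otimes u-\mathbb T+\lambda\zeta\,\mathbb I):\nabla v\qquad(v\in W_m),\tag{4.2}$$
$$(c_V\rho+4a\theta^3)D_t\theta-\operatorname{div}(\kappa\nabla\theta)=\mathbb S:\nabla u+H-\big(\rho\theta+\tfrac{4a}3\theta^4\big)\operatorname{div}u,\qquad \partial_n\theta=0.\tag{4.3}$$
Thus the artificial dissipation is returned as spatially uniform heat.

Let $u:[0,\tau]\to W_m$ be $L$-Lipschitz with $u(0)=u_0$, where $\tau=1/L\le1$. The method of characteristics gives $\rho>0$ and $b$. Equation (4.3) has spatially constant sub- and supersolutions $ce^{-Ct}$ and $Ce^{Ct}$. Between them, in the unknown $K=\int_0^\theta\kappa$, it is a uniformly parabolic equation
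$$D_tK=A(t,x,K)\Delta K+F(t,x,K),\qquad\partial_nK=0,$$
with Lipschitz coefficients and compatible initial data. Classical theory [16, Ch. V, §7] gives a unique classical solution, with Hölder estimates.

The resulting bounds on $\rho^{\pm1}$, $b$ and $\theta^{\pm1}$ do not depend on $L$. Integrating the right side of (4.2) in time and inverting the mass matrix therefore gives a new velocity whose Lipschitz constant does not depend on $L$. This map is continuous in $C([0,\tau];W_m)$, by uniqueness and the Hölder estimates. For large $L$, Schauder's theorem gives a local solution.

Testing (4.2) with $u$ and integrating (4.3) gives (W4). Dividing (4.3) by $\theta$ gives
$$\partial_tS+\operatorname{div}(Su)-\operatorname{div}(\kappa\nabla\log\theta)=\sigma+H/\theta .$$
So (3.1)–(3.3) hold, and $\iint H/\theta\le C$. Since $W_m$ is finite-dimensional, these bounds control $\int\|\operatorname{div}u\|_\infty dt$. They then control $\rho^{\pm1}$ and $b$, next $u$ through the energy, and finally $\theta^{\pm1}$. The solution therefore extends to $[0,T]$.

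By Jensen's inequality, $\int_\Omega\theta^{-1}\ge|\Omega|^2/\int_\Omega\theta\ge c$. Hence $\int_0^TH\le C$, and so
$$\int_Q\big(\delta|\nabla u|^4+\lambda\zeta/\delta+\lambda\zeta^2\big)\le C,\tag{4.4}$$
with $C$ independent of $m,\lambda,\delta$.

We have $\|\zeta\|_\infty\le C\|\zeta\|_2^{1/2}\|\nabla\zeta\|_\infty^{1/2}\le C_m\|\zeta\|_2^{1/2}\|\nabla u\|_2^{1/2}$. Choose $\lambda=\lambda_m$ so large that $\int_0^T\|\zeta\|_\infty dt\le1/m$. The corresponding solutions satisfy
$$\rho_m+|b_m|\le e^{1+T/\delta}\,\|\rho_0+|b_0|\|_\infty .$$

In Steps 2 and 3, constants may depend on $\delta$ and on the smooth data.

**Step 2: a monotonicity inequality.** By (4.2) and (4.4), $\rho_mu_m$ is slow, so Lemma 3(a) applies. Put $b=z^+-z^-$. We have
$$u_m\rightharpoonup u\ \text{ in }L^4_tW_0^{1,4},\qquad \operatorname{div}u\ge-1/\delta,\qquad \mathbb T_m\rightharpoonup\overline{\mathbb T}\ \text{ in }L^{4/3}(Q).$$
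Moreover $\sqrt{\rho_m}(u_m-u)\to0$ in $L^2(Q)$, and hence in $L^2(\Omega)$ at a.e. time $s$. This also holds at $s=0$ if we set $u(0)=u_0$. We claim that
$$\limsup_m\int_0^\tau\!\!\int\mathbb T_m:\nabla(u_m-u)\le0\qquad(0<\tau\le T).\tag{4.5}$$

Let $v\in W_m$ satisfy $\operatorname{div}v\ge-1/\delta$. Then $\zeta_m\operatorname{div}(u_m-v)\le0$. Testing (4.2) with $u_m-v$ gives
$$\int_s^t\!\!\int\mathbb T_m:\nabla(u_m-v)\le\frac12\int\rho_m|u_m-v|^2(s)-\int_s^t\!\!\int\rho_m(u_m\cdot\nabla v)\cdot(u_m-v).\tag{4.6}$$

As $m$ varies, such fields $v$ are dense in $\{v\in W_0^{1,4}:\operatorname{div}v\ge-1/\delta\}$. To see this, approximate $v$ by $v_i\in C_c^\infty$. Approximate $\operatorname{div}v$ in $L^4$ by mean-zero $f_i\in C_c^\infty$ with $\min f_i>-1/\delta$, by cutting off, mollifying, shrinking and correcting the mean. Then use $v_i+\mathcal B(f_i-\operatorname{div}v_i)$ and the $C^1$ density of $\bigcup W_m$. Here $\mathcal B$ is Bogovskii's right inverse of the divergence, which is bounded from mean-zero $L^4$ to $W_0^{1,4}$ and preserves $C_c^\infty$.

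Let $m\to\infty$ in (4.6), and then let $v\to u(s)$. For $s=0$ and a.e. $s$, and for all $t>s$,
$$\limsup_m\int_s^t\!\!\int\mathbb T_m:\nabla u_m\le\int_s^t\!\!\int\Big(\overline{\mathbb T}:\nabla u(s)-\rho\,(u\cdot\nabla u(s))\cdot(u-u(s))\Big).$$
Choose partitions of $[0,\tau]$ by such times so that the left-endpoint step functions converge to $u$ in $L^4_tW^{1,4}$. They exist by continuity of translations, on averaging over shifts of a uniform grid. Summing over the partition and refining it proves (4.5).

**Step 3: strong convergence.** Let $f$ be the weak-$*$ limit of $|\rho_m-\rho|^2+|b_m-b|^2$, and put
$$y(t)=\int_\Omega f,\qquad G(\tau)=\limsup_m\int_0^\tau\|\nabla(u_m-u)\|_2^2 .$$
The stress $\mathbb S$ is monotone in $\nabla u$, and $\mathbb A$ is strongly monotone. In $L^{4/3}(Q)$, the sequence $\mathbb S(\theta_m,\nabla u)$ converges strongly and $P(\rho_m,b_m,\theta_m)-P(\rho_m,b_m,\theta)\to0$. So (4.5) gives
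$$\delta G(\tau)\le\limsup_m\int_0^\tau\!\!\int\big(P(\rho_m,b_m,\theta)-P(\rho,b,\theta)\big)\operatorname{div}(u_m-u).$$
By Cauchy–Schwarz, and then (2.1) applied to $f/y$,
$$G(\tau)\le C\int_0^\tau\!\!\int(1+\theta)^2f\le C\int_0^\tau(1+\|\theta\|_{H^1}^2)\,y\log(e+1/y).$$

Next use (2.3) with $\beta=\rho^2+b^2$, both for the approximations and for the limit. Since $-\operatorname{div}u\le1/\delta$, subtraction gives, for a.e. $\tau$,
$$y(\tau)\le\frac1\delta\int_0^\tau y+C\Big(\int_0^\tau y\Big)^{1/2}G(\tau)^{1/2}.$$
Osgood's lemma now gives $y=0$. By Lemma 3(b), the limit is admissible.

Finally, let $\phi$ be a finite sum of products of test functions in time with elements of $\bigcup W_m$. For large $m$,
$$\mathcal M_m(\phi)=\int_Q\big(\mathbb A_m:\nabla\phi-\lambda_m\zeta_m\operatorname{div}\phi\big).$$
By (4.4), $\|\mathbb A_m\|_{4/3}\le C\delta^{1/4}$ and $\|\lambda_m\zeta_m\|_1\le C\delta$, with $C$ as in Section 3. Since $\zeta_m\ge0$, this gives (4.1) for such $\phi$. The general case follows by density. ∎

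## 5. Absence of concentration

Fix a quadruple given by Proposition 4. All estimates in this section are independent of $\delta$ and of the smoothness of the data.

By mollification, (4.1) extends to compactly supported $\phi\in W^{1,4}(Q)$. Multiply by time cutoffs of total variation 2 that increase to 1. For $\phi\in W^{1,4}(Q)$ vanishing near $(0,T)\times\partial\Omega$, (3.1) and (3.3) then give
$$\int_Q\big(P\operatorname{div}\phi+\rho u\cdot D_t\phi\big)\le C\big(\|\phi\|_\infty+\|\nabla\phi\|_{L^4(Q)}+\|(\operatorname{div}\phi)_-\|_\infty\big).\tag{5.1}$$

Let $d\in C^2(\overline\Omega)$ be positive in $\Omega$ and equal to the distance to $\partial\Omega$ near the boundary. For small $\varepsilon>0$ put $h=(d-\varepsilon)_+$. Define
$$V=|\cdot|^{-1/8}*\rho,\qquad \chi=\frac1{1+V}.$$

**Lemma 5.** $\displaystyle\int_QP\,\big(d^{-1/8}+V^{1/17}\big)\le C$.

*Proof.* First take $\phi=h^{7/8}\nabla d$. Its gradient is the nonnegative matrix $\frac78h^{-1/8}1_{\{d>\varepsilon\}}\nabla d\otimes\nabla d$ plus a bounded term, and it is bounded in $L^4$ uniformly in $\varepsilon$. So (5.1) and Fatou's lemma give $\int_QPd^{-1/8}\le C$.

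Next let $K(z)=|z|^{-1/8}z$. The matrix $\nabla K$ is even, nonnegative and in $L^4_{\rm loc}$, and $\operatorname{div}K=\frac{15}8|z|^{-1/8}$. Take $\phi=h\,K*(h\rho)$. Then $\|\phi\|_\infty+\|\nabla\phi\|_{L^4}\le C$. Since $h$ is Lipschitz, $\operatorname{div}\phi\ge h^2V-C$.

Use $\partial_t(h\rho)+\operatorname{div}(h\rho u)=\rho u\cdot\nabla h$ to compute $\int_\Omega\rho u\cdot D_t\phi$. The terms containing $\nabla h$ are bounded by the mass and the energy. After symmetrization, the remaining term is
$$\frac12\iint(h\rho)(x)(h\rho)(y)\,(u(x)-u(y))\cdot\nabla K(x-y)(u(x)-u(y))\,dx\,dy\ge0 .$$
Hence (5.1) gives $\int_QPd^2V\le C$. Conclude with $V^{1/17}=(d^2V)^{1/17}(d^{-1/8})^{16/17}$. ∎

Put $Y(t)^2=X(t)^2+\int_\Omega PV^{1/17}dx$. Then $Y\ge1$ and $\int_0^TY^2\le C$. Write $\rho(B)=\int_B\rho$.

**Lemma 6.** *For a.e. $t$, every disc $B$ of radius at most 1, and every $v\in H^1(B)$,*
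$$\int_B\rho|v-v_B|^2\le CY\rho(B)^{1/2}\int_B|\nabla v|^2 .$$

*Proof.* We first show that every disc $B_s$ of radius $s<4$ satisfies
$$\rho(B_s)\le CY^2/\log^2(4/s).\tag{5.2}$$
We may assume $s\le1/2$ and $\rho(B_s)\ge s^{1/16}$. Then $V\ge cs^{-1/16}$ on $B_s$, so $\int_{B_s}\rho\theta\le CY^2s^{1/272}$. Split the disc according to whether $\theta\ge\vartheta:=s^{1/544}$:
$$\rho(B_s)\le\vartheta^{-1}\int_{B_s}\rho\theta+|\log\vartheta|^{-2}\int_\Omega\rho\log^2\theta .$$
Together with (3.2), this proves (5.2).

Now $|v-v_B|\le C\,\mathcal I|\nabla v|$ on $B$, where $\mathcal If(x)=\int_Bf(z)|x-z|^{-1}dz$. Regard $\mathcal I$ as a map from $L^2(B)$ to $L^2(B,\rho\,dx)$. The kernel of $\mathcal I\mathcal I^*$ is at most $C\log(4/|x-y|)$. Schur's test, the layer-cake formula and (5.2) give
$$\|\mathcal I\|^2\le C\sup_{x\in B}\int_B\rho(y)\log\frac4{|x-y|}\,dy\le C\int_0^\infty\min\{\rho(B),Y^2\ell^{-2}\}\,d\ell\le CY\rho(B)^{1/2}.\qquad∎$$

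For $0<s\le1$ and $y\in\mathbb R^2$ define
$$m_s(y)=\rho(B_s(y)),\qquad q_s(y)=s^{-2}\int_{B_s(y)}\rho|u|^2,\qquad o_s(y)=s^{-2}\int_{B_s(y)}\rho(x)|u(x)-u(y)|^2dx .$$
Lemma 6 gives $o_s\le CYm_s^{1/2}U_s$. Also $m_s\le s^{1/8}V$. With (2.2), we obtain at a.e. time
$$
\begin{gathered}
\chi m_s\le s^{1/8},\qquad \|m_s\|_1\le Cs^2,\qquad\|q_s\|_1\le C,\\
\|o_s\|_1\le CY^3\|m_s\|_\infty^{1/2},\qquad \|\chi o_s\|_1\le CY^3s^{1/16}.
\end{gathered}\tag{5.3}
$$

We now construct the test functions used for both the pressure estimate and the effective viscous flux. For $0<r\le1$ let
$$K_r(z)=\frac z{2\pi|z|^2}\int_{|y|>|z|}j_r(y)\,dy .$$
This is a gradient field supported in $\overline{B_r}$. It satisfies $|K_r|\le C|z|^{-1}$, $|\nabla K_r|\le C|z|^{-2}$ and $K_r*w=\nabla\Delta^{-1}(w-j_r*w)$.

**Lemma 7.** *Let $R=\rho+|b|$ and $g\in C^1([0,\infty))$, and put*
$$w=1_\Omega\,\chi\, g(R),\qquad \Phi=K_r*w,\qquad \Gamma=\big\||g(R)|+R|g'(R)|\big\|_{L^\infty_tL^{300}(\Omega)}.$$
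*Then $\Phi\in W^{1,4}(Q)$, and*
$$\|\Phi\|_\infty\le C\Gamma r^{1/2},\qquad \|\nabla\Phi\|_{L^4(Q)}\le C\Gamma,\qquad \int_Q\rho|u||D_t\Phi|\le C\Gamma r^{1/84}.$$

*Proof.* The first two bounds follow from $\|K_r\|_{4/3}\le Cr^{1/2}$ and the Calderón–Zygmund inequality.

Since $\rho$ is bounded, $V\in W^{1,4}(Q)$. By (2.3), on $(0,T)\times\mathbb R^2$,
$$\partial_tw+\operatorname{div}(wu)=f:=1_\Omega\,\chi\,\big[(g(R)-Rg'(R))\operatorname{div}u-g(R)\,\chi D_tV\big].$$
In particular $\partial_t\Phi\in L^4(Q)$, and $D_t\Phi=u_i\,\partial_iK_r*w-\partial_iK_r*(u_iw)+K_r*f$. The Dirac parts of $\partial_iK_r$ cancel, and $u(t)$ is Hölder continuous. Thus
$$|D_t\Phi(x)|\le C\int_{B_r(x)}\Big(\frac{|u(x)-u(y)|\,|w(y)|}{|x-y|^2}+\frac{|f(y)|}{|x-y|}\Big)dy .$$

Introduce three functions of $y$, each bounded by Cauchy–Schwarz:
$$
\begin{aligned}
I_s&=s^{-1}\int_{B_s(y)}\rho|u|\,dx&&\le(m_sq_s)^{1/2},\\
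J_s&=s^{-2}\int_{B_s(y)}\rho|u|\,|u(x)-u(y)|\,dx&&\le(q_so_s)^{1/2},\\
N_s&=s^{-9/8}\int_{B_s(y)}\rho\,|u(x)-u(y)|\,dx&&\le s^{-1/8}(m_so_s)^{1/2}.
\end{aligned}
$$
A dyadic decomposition gives
$$\int_\Omega\rho|u||D_t\Phi|\le C\sum_{s=r,\,r/2,\dots}\int_\Omega\big(|w|J_s+|f|I_s\big).\tag{5.4}$$
By the continuity equation,
$$|D_tV(y)|\le C\int\frac{\rho(x)|u(x)-u(y)|}{|x-y|^{9/8}}\,dx\le C\Big(1+|u(y)|+\sum_{s=1,\,1/2,\dots}N_s(y)\Big).\tag{5.5}$$

From (5.3) and the energy bound we get, with norms on $\Omega$,
$$
\begin{aligned}
\|\chi I_s\|_2&\le Cs^{1/16},&\|\chi I_s\|_\infty&\le Cs^{-1},\\
\|\chi J_s\|_1&\le CY^{3/2}s^{1/32},&\|\chi J_s\|_2&\le CYs^{-2},\\
\|\chi N_s\|_2&\le CY^{3/2}s^{-1/32},\qquad&\|\chi N_s\|_1&\le CY^{3/2}s^{7/8}.
\end{aligned}
$$
Interpolate each row, giving the right-hand estimate the weight $1/21$, $1/150$ and $1/25$ respectively:
$$\|\chi I_s\|_{21/10}\le Cs^{1/84},\qquad \|\chi J_s\|_{300/299}\le CY^{3/2}s^{17/960},\qquad \|\chi N_s\|_{25/13}\le CY^{3/2}s^{1/200}.$$
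By (5.5), $\|\operatorname{div}u\|_{25/13}+\|\chi D_tV\|_{25/13}\le CY^{3/2}$. Now
$$\tfrac1{300}+\tfrac{13}{25}+\tfrac{10}{21}<1\qquad\text{and}\qquad\tfrac{17}{960}>\tfrac1{84}.$$
So Hölder's inequality bounds (5.4) by $C\Gamma Y^{3/2}r^{1/84}$. Integrate in time. ∎

**Proposition 8.** *With $\omega=1/7800$,*
$$\int_QP(1+R)^\omega+\int_Q\rho\log^2\rho\le C .$$
*Moreover, $E$ and $P$ are equi-integrable on $Q$, uniformly over the approximate solutions.*

*Proof.* Use Lemma 7 with $r=1$ and $g(R)=(1+R)^{1/300}$, so that $\Gamma\le C$. For $\phi=h\Phi$,
$$\operatorname{div}\phi=hw-h\,j_1*w+\nabla h\cdot\Phi\ge hw-C,\qquad \int_Q\rho|u||D_t\phi|\le C .$$
So (5.1) gives $\int_QP\,d\,\chi(1+R)^{1/300}\le C$. Write
$$(1+R)^{\omega}=\big[d\,\chi(1+R)^{1/300}\big]^{1/26}\,\big[d^{-1/8}\big]^{8/26}\,\big[(1+V)^{1/17}\big]^{17/26}.$$
Hölder's inequality and Lemma 5 give the first bound.

For $\rho\ge1$, distinguish the cases $\theta\ge\rho^{-\omega/2}$ and $\theta<\rho^{-\omega/2}$. This shows
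$$\rho\log^2\rho\le C\big(1+\rho^{1+\omega}\theta+\rho\log^2\theta\big),$$
and the second bound follows from (3.2).

For the kinetic energy, Jensen's inequality gives $\int\rho(x)|u(x)-u_{B_s(x)}|^2dx\le C\|o_s\|_1$, and $|u_{B_s(x)}|\le CY/s$. The times at which $Y>M$ have measure at most $CM^{-2}$. For a measurable set $G\subset Q$, (3.1) and (5.3) therefore give
$$\int_G\rho|u|^2\le CM^{-2}+CM^3\|m_s\|_{L^\infty_{t,x}}^{1/2}+CM^2s^{-2}\int_G\rho .$$
By the $L\log L$ bound, the right side is uniformly small if we choose first $M$ large, then $s$ small, then $|G|$ small.

Convexity of $p_c$ gives $e_c(\rho)\le e_c(1)\rho+p_c(\rho)(\log\rho)_+$. Hence the integral of $E-\frac12\rho|u|^2$ over $\{R>k\}$ tends to zero uniformly as $k\to\infty$. On $\{R\le k\}$ this function is at most $C_k(1+\theta^4)$, which is bounded in $L^{7/4}$. So $E$ is equi-integrable, and so is $P\le C(1+E)$. ∎

## 6. Proof of the theorem

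Any data satisfying (1.1) are a limit of smooth data. First replace $(\rho_0,b_0,u_0,\theta_0)$ by $(0,0,0,1)$ on the set where $\rho_0+|b_0|+|u_0|+|\log\theta_0|>k$. These data converge as $k\to\infty$, by dominated convergence. Then approximate the truncated data a.e. by smooth data, keeping $\rho_0,b_0,u_0,\log\theta_0$ bounded.

Apply Proposition 4 to a convergent sequence of smooth data, with $\delta_n\to0$. Using (4.1) for $\pm\psi(t)v(x)$ shows that $\int\rho_nu_n\cdot v$ is bounded in $BV(0,T)$. So $\rho_nu_n$ is slow. By Proposition 8, Lemma 3(a) applies. It remains to prove that $\rho_n$ and $b_n$ converge a.e.

**Step 1: reduction to one variable.** Let $R_n=\rho_n+|b_n|\rightharpoonup R=\rho+z^++z^-$. The functions $R$ and $z^\pm$ are densities in the sense of Lemma 1, and $z^\pm\in L^2(Q)$. Put
$$\xi^\pm=z^\pm/R,\qquad \xi=1-\xi^+-\xi^- .$$
Expand the square below, and apply Lemma 1(c) to the approximations and to the limit:
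$$\int_Q\frac{\big((b_n)_\pm-\xi^\pm R_n\big)^2}{R_n}\longrightarrow T\int_\Omega\frac{(b_0)_\pm^2}{\rho_0+|b_0|}-\int_Q\frac{(z^\pm)^2}R=0 .$$
By Cauchy–Schwarz,
$$(b_n)_\pm-\xi^\pm R_n\to0,\qquad \rho_n-\xi R_n\to0\qquad\text{in }L^1(Q).\tag{6.1}$$
No $L^2$ bound on $\rho$ has been used.

Let $\hat R$ be the Young variable of $R_n$. By (6.1), the Young variable of $P_n$ is $\Pi(\hat R)$, where
$$\Pi(z)=\xi\theta z+p_c(\xi z)+\tfrac a3\theta^4+\tfrac12(\xi^+-\xi^-)^2z^2 .$$
At each point $(t,x)$, this function is convex and nondecreasing on $[0,\infty)$.

**Step 2: the effective viscous flux.** Put $\nu=\mu+\eta$ and $F_n=P_n-\nu(\theta_n)\operatorname{div}u_n$. This sequence is equi-integrable. Let $g\in C^1$ have compactly supported derivative, let $w_n,\Phi_n$ be as in Lemma 7, and let $\psi\in C_c^\infty(Q)$. Constants may now depend on $g$ and $\psi$.

The functions $\operatorname{div}(\psi\Phi_n)$ are uniformly bounded. Applying (4.1) to $\pm\psi\Phi_n$ therefore gives $\mathcal M_n(\psi\Phi_n)\to0$. By Lemma 7,
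$$\limsup_n\Big|\int_Q\psi\,\big(P_n\operatorname{div}\Phi_n-\mathbb S_n:\nabla\Phi_n\big)\Big|\le Cr^{1/84}.$$
Since $\nabla\Phi$ is symmetric,
$$\mathbb S:\nabla\Phi=\nu\operatorname{div}u\operatorname{div}\Phi+2\mu\operatorname{div}\big((\Phi\cdot\nabla)u-\Phi\operatorname{div}u\big).$$
The functions $\psi\mu(\theta_n)$ are bounded in $L^2_tH^1_0$. After integration by parts, the last term thus contributes at most $C\|\Phi_n\|_\infty\le Cr^{1/2}$. Hence
$$\limsup_n\Big|\int_Q\psi F_n\,(w_n-j_r*w_n)\Big|\le Cr^{1/84}.\tag{6.2}$$

The sequences $\rho_n$ and $g(R_n)$ are slow. By Lemma 2(a), $\chi_n\to\chi>0$ and $j_r*w_n\to j_r*(1_\Omega\chi\overline g)$, boundedly and in measure. Let $n\to\infty$ and then $r\to0$ in (6.2), and divide by $\chi$. This gives $\overline{Fg}=\overline F\,\overline g$. By uniform approximation the identity extends to $g=T_k$, so
$$\nu(\theta)\big(\overline{T_k\operatorname{div}u}-\overline{T_k}\operatorname{div}u\big)=\operatorname{Cov}\big(\Pi(\hat R),T_k(\hat R)\big).\tag{6.3}$$

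**Step 3: removal of the oscillations.** Let $D_k=T_k(R)-\mathbb ET_k(\hat R)$. Then $0\le D_k\le R$ by concavity, and $D_k\to0$ a.e. With $\Delta=T_k(\hat R)-T_k(R)$,
$$\operatorname{Cov}\big(\Pi(\hat R),T_k(\hat R)\big)=\mathbb E\big[(\Pi(\hat R)-\Pi(R))\Delta\big]+\big(\mathbb E\Pi(\hat R)-\Pi(R)\big)D_k .$$
The last term is nonnegative because $\Pi$ is convex. For the first, use $|\hat R-R|\ge|\Delta|$, the superadditivity of $p_c$, Jensen's inequality and $\mathbb E|\Delta|\ge D_k$. We obtain
$$\operatorname{Cov}\big(\Pi(\hat R),T_k(\hat R)\big)\ge D_k\big(\xi\theta D_k+p_c(\xi D_k)\big).\tag{6.4}$$

Apply Lemma 1(b) to $R_n$ and to $R$, pass to the limit and subtract. By (6.3) and (6.4), for a.e. $\tau$,
$$\int_\Omega\big(\mathbb EL_k(\hat R)-L_k(R)\big)(\tau)\le\int_Q\Theta_k,\tag{6.5}$$
where
$$\Theta_k=D_k\Big(|\operatorname{div}u|-\frac{\xi\theta D_k+p_c(\xi D_k)}{\nu(\theta)}\Big)_+ .$$

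Clearly $\Theta_k\to0$ a.e. It also has an integrable majorant independent of $k$:

- On $\{\xi\le1/2\}$ we have $R\le2(z^++z^-)$. Hence $\Theta_k\le2(z^++z^-)|\operatorname{div}u|$.
- On $\{\xi>1/2\}$, suppose first that $p_c\not\equiv0$. By convexity there are $c,z_*>0$ with $p_c(z/2)\ge cz$ for $z\ge z_*$. Since $\nu\le C(1+\theta)$, we get $\Theta_k\le z_*|\operatorname{div}u|+C|\operatorname{div}u|^2$.
- On $\{\xi>1/2\}$, suppose instead that $\mu\le C(\theta+\eta)$. Maximizing over $D_k$ gives
$$\Theta_k\le\frac{\nu}{2\theta}|\operatorname{div}u|^2\le C\Big(1+\frac\eta\theta\Big)|\operatorname{div}u|^2 .$$
This is integrable by (3.1), the a.e. convergence of $\theta_n$, and weak lower semicontinuity.

This is the only use of (A3). By dominated convergence, the right side of (6.5) tends to zero. The integrand on the left is nonnegative, so Fatou's lemma gives $\mathbb E[\hat R\log\hat R]=R\log R$ a.e. Strict convexity forces $\hat R=R$. Thus $R_n\to R$ in measure. By (6.1), a subsequence satisfies $\rho_n\to\rho$ and $(b_n)_\pm\to z^\pm$ a.e.

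Put $b=z^+-z^-$, so that $b_\pm=z^\pm$. Lemma 3(b) gives (W1), (W3), (W4) and the stated regularity. Letting $n\to\infty$ in (4.1) for $\pm\phi$ gives (W2). Lemma 1(a) gives the renormalized equations for $\rho$ and $b_\pm$. The pressure bound follows from Proposition 8 and Fatou's lemma. ∎
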